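\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\ve}{\varepsilon}

\title{Strongly dense free subgroups in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction.}

Let $G$ be a semisimple algebraic group over a field $K$. A non-abelian free subgroup of $G(K)$ is called \emph{strongly dense} if each of its non-cyclic subgroups is Zariski dense in $G$. If $K$ is algebraic over a finite field, then $G(K)$ is locally finite and has no such subgroup. We show that in all other cases it has one. Our main concern is with fields of transcendence degree $1$ over a finite field, such as $\F_p(z)$.

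We also find strongly dense free subgroups inside prescribed groups. Among these are all lattices in quasi-split absolutely almost simple groups over non-archimedean local fields, for instance $\SL_n(\F_q[z])$, and all finitely generated Zariski dense subgroups of $\SL_3$ in positive characteristic. Further, we construct free subgroups of arithmetic groups over function fields in which every non-cyclic subgroup has open congruence closure. In positive characteristic this is stronger than Zariski density, as the subgroup $\SL_n(\F_p[z^p])$ of $\SL_n(\F_p[z])$ shows.

The general existence theorems known so far need transcendence degree at least $2$ in positive characteristic. The difficulty is that strong density consists of countably many Zariski open conditions on the generators, and there is no general reason why a point over a global field should satisfy all of them. We replace them by one sufficient condition which is open for an absolute value. Every non-cyclic subgroup of a sufficiently contracting Schottky group has, after conjugation, three limit flags close to three of the four fixed flags of the generators. On the other hand, a dimension count shows that three general flags cannot come from a proper reductive subgroup of a simple group.

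The history of the problem is as follows. Tits \cite{Tits} proved that a finitely generated Zariski dense subgroup $\Gamma$ of $G$ contains a Zariski dense free subgroup. Strongly dense subgroups were introduced by Breuillard, Green, Guralnick and Tao \cite{BGGT}. Starting from Borel's theorem on word maps \cite{BorelFree}, they constructed them over uncountable algebraically closed fields, with one exception in characteristic $3$. They applied this in \cite{BGGT2} to expansion in finite simple groups of Lie type. They asked \cite[Problem 1]{BGGT} whether the free subgroup in Tits's theorem can be taken strongly dense.

The closest earlier work is that of Breuillard, Guralnick and Larsen \cite{BGL}. They proved existence in $G(K)$ when $K$ has transcendence degree at least $1$ over $\Q$ or at least $2$ over $\F_p$, and they treated some particular groups over global fields. Strongly dense real representations of other groups were obtained by Long, Reid and Wolff \cite{LRW} (surface groups) and by Lee \cite{Lee} (certain hyperbolic $3$-manifold groups).

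The present paper settles the existence question over all remaining fields. It answers Problem 1 of \cite{BGGT} for simple $G$ whenever $\Gamma$ has an element which is loxodromic for some non-archimedean absolute value. We do not settle that problem in full. Our control of Schottky groups follows ideas of Tits \cite{Tits} and Benoist \cite{Benoist}. The deep results that we use are the finiteness theorem of Liebeck and Seitz \cite{LS} for maximal subgroups and, for congruence closures only, Pink's strong approximation theorem \cite{Pink}.

\section{Results}\label{S_results}

\subsection{Notation}
Semisimple groups are assumed to be connected and non-trivial. By $k$ we denote an algebraically closed field, complete for a non-trivial non-archimedean absolute value $|\cdot|$. We write $p$ for its characteristic if this is positive, and put $p:=1$ otherwise. Varieties over $k$ are identified with their sets of $k$-points. Topological terms refer to the absolute value unless the word Zariski is added. A non-archimedean local field $k_0$ is viewed as a subfield of the completion $k$ of its algebraic closure.

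Let $G$ be semisimple over $k$. Fix opposite Borel subgroups $B^{\pm}=TU^{\pm}$ with common maximal torus $T$. Let $\Phi$ be the root system, the roots of $U^+$ being positive, and put
$$
T^+:=\{t\in T:\ |\alpha(t)|>1\ \text{for all positive }\alpha\in\Phi\}.
$$
We denote by $X$ the variety of Borel subgroups of $G$, call its points \emph{flags}, and write $g\cdot x:=gxg^{-1}$. Two flags are \emph{opposite} if their intersection is a maximal torus. The opposite pairs form a Zariski open $G$-orbit $X^{(2)}\cong G/T$ in $X^2$.

An element $a\in G$ is called \emph{loxodromic} if $a=gtg^{-1}$ with $g\in G$, $t\in T^+$. Then $t$ and the flags $a^{\pm}:=g\cdot B^{\pm}$ depend only on $a$. The torus $a^+\cap a^-$ is the connected centralizer of $a$, and $a^{-1}$ is loxodromic with $(a^{-1})^{\pm}=a^{\mp}$. For an orbit $O$ of the Weyl group in $\Phi$ we define
$$
\ell_O(a):=\max_{\alpha\in O}\log|\alpha(t)|>0 .
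$$
The maximum is attained at the dominant root in $O$. Since $O=-O$, we have $\ell_O(a^{-1})=\ell_O(a)$. We say that $a$ is \emph{separated} if
\begin{equation}\label{separated}
\ell_O(a)/\ell_{O'}(a)\notin p^{\Z}
\end{equation}
whenever $O$ and $O'$ lie in different irreducible components of $\Phi$. For almost simple $G$ this condition is empty.

\subsection{Groups of rational points}

\begin{theorem}\label{T_fields}
Let $K$ be a field which is not algebraic over a finite field, and let $G$ be a semisimple group over $K$. Then $G(K)$ contains a strongly dense free subgroup of rank $2$.
\end{theorem}

There is no restriction on the characteristic, on the type of $G$, or on its $K$-rank.

\subsection{Zariski dense subgroups and lattices}
Theorem \ref{T_fields} will be obtained from the following criterion.

\begin{theorem}\label{T_dense}
Let $G$ be a semisimple group over $k$, and let $\Gamma$ be a Zariski dense subgroup of $G$ which contains a separated loxodromic element. Then $\Gamma$ contains a strongly dense free subgroup of rank $2$.
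\end{theorem}

For $\SL_3$ this answers Problem 1 of \cite{BGGT} in positive characteristic.

\begin{corollary}
Let $K$ be a field of positive characteristic. Then every finitely generated Zariski dense subgroup $\Gamma$ of $\SL_3(K)$ contains a strongly dense free subgroup.
\end{corollary}

\begin{proof}
We may assume that $K$ is finitely generated, so that only finitely many of its elements are algebraic over the prime field. The trace takes infinitely many values on $\Gamma$. Hence some $a\in\Gamma$ has an eigenvalue $\lambda$ which is not a root of unity. Replacing $a$ by a power, we may assume that it is semisimple.

By \cite[Lemma 4.1]{Tits}, the field generated by $K$ and the eigenvalues of $a$ embeds into a local field in which $|\lambda|\neq1$. Then $a$ or $a^{-1}$ is proximal, that is, it has exactly one eigenvalue of maximal absolute value, counted with multiplicity. A Zariski connected irreducible linear group with a semisimple proximal element contains an element $b$ such that both $b$ and $b^{-1}$ are proximal \cite[Proposition 3.11]{Tits}. In $\SL_3$ such an element is loxodromic, and Theorem \ref{T_dense} applies.
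\end{proof}

\begin{theorem}\label{T_lattices}
Let $G$ be a quasi-split absolutely almost simple group over a non-archimedean local field $k_0$. Then every lattice in $G(k_0)$ contains a strongly dense free subgroup of rank $2$.
\end{theorem}

\subsection{Congruence closures}
Let $K$ be a global function field of characteristic $p$ and $v$ a place of $K$. Denote by $\A^v$ the ring of ad\`eles of $K$ without the component at $v$. For a $K$-group $G\subset\mathrm{GL}_n$, a subgroup of $G(K)$ is \emph{$v$-arithmetic} if it is commensurable with $G(K)\cap\mathrm{GL}_n(R)$, where $R$ is the ring of elements of $K$ without poles outside $v$.

\begin{theorem}\label{T_adelic}
Let $G$ be a simply connected absolutely almost simple group over $K$ of absolute rank at least $2$, whose Dynkin diagram has no edge of multiplicity $p$.

(i) For all but finitely many of the places $v$ at which $G$ splits, every $v$-arithmetic subgroup of $G(K)$ contains a strongly dense free subgroup $F$ such that every non-cyclic subgroup of $F$ has open closure in $G(\A^v)$.

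(ii) The same conclusion holds for $\SL_n(\F_p[z])$, for all $n\geq3$ and all primes $p$, with $v$ the pole of $z$.
\end{theorem}

By Chebotarev's theorem, $G$ splits at infinitely many places. In case (ii), any two non-commuting elements of $F$ generate $\SL_n(\F_p[z]/(P))$ for all but finitely many irreducible polynomials $P$.

\section{A reduction}\label{S_reduction}

We reduce Theorems \ref{T_fields} and \ref{T_dense} to two propositions, which are proved in Sections \ref{S_flags} and \ref{S_maximal}. Let $G$ be semisimple over $k$, let $G_1,\dots,G_e$ be the simple factors of its adjoint group, and let $\pi_i:G\to G_i$ be the projections.

\begin{proposition}\label{P_flags}
Let $\mathcal S$ be a finite set of loxodromic elements of $G$, and choose neighbourhoods in $X$ of the flags $s^{\pm}$ ($s\in\mathcal S$). Then there is a constant $C$ such that the following holds for all sufficiently large $N$.

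Let $m\geq1$ and $s_1,\dots,s_m\in\mathcal S$, and suppose that $s_i^-$ is opposite to $s_{i+1}^+$ for all $i$ modulo $m$. Then $w:=s_1^{2N}\cdots s_m^{2N}$ is loxodromic, $w^+$ and $w^-$ lie in the chosen neighbourhoods of $s_1^+$ and $s_m^-$, respectively, and
\begin{equation}\label{lengths}
\Big|\ell_O(w)-2N\sum_{i=1}^m\ell_O(s_i)\Big|\leq Cm\quad\text{for every orbit }O.
\end{equation}
\end{proposition}

\begin{proposition}\label{P_generic}
There is a $G$-invariant Zariski open set $W\subset(X^{(2)})^3$ with the following properties.

(i) If $w_1,w_2,w_3$ are loxodromic and $\big((w_j^+,w_j^-)\big)_{j=1,2,3}\in W$, then $\pi_i(\langle w_1,w_2,w_3\rangle)$ is Zariski dense in $G_i$ for $i=1,\dots,e$.

(ii) The Zariski open set
$$
\Omega:=\big\{(x_1,x_2,x_3)\in X^3:\ \big((x_1,x_2),(x_2,x_3),(x_3,x_1)\big)\in W\big\}
$$
is non-empty.
\end{proposition}

We say that three or four flags are \emph{in general position} if any three of them, in any order, form a point of $\Omega$. This is a non-empty, Zariski open and $G$-invariant condition. It implies that the flags are pairwise opposite.

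\begin{lemma}\label{L_conjugate}
Let $a$ be loxodromic. Then the elements $g\in G$ for which $a^+,a^-,g\cdot a^+,g\cdot a^-$ are in general position form a non-empty Zariski open set.
\end{lemma}

\begin{proof}
Since $G$ is transitive on $X^{(2)}$, the flags $x$ for which $a^+,a^-,x$ are in general position form a non-empty Zariski open set $X'$. We require $g\cdot a^{\pm}\in X'$ and $g^{-1}\cdot a^{\pm}\in X'$. Each of these four conditions is non-empty and Zariski open.
\end{proof}

\begin{lemma}\label{L_tripod}
Let $H$ be a non-cyclic subgroup of a free group $F$ of rank $2$. Call the two generators of $F$ and their inverses letters. Then there are three distinct letters $s_1,s_2,s_3$ and a conjugate of $H$ in $F$ which contains, for each $j$ modulo $3$, a cyclically reduced word $w_j$ that begins with $s_j$ and ends with $s_{j+1}^{-1}$.
\end{lemma}

\begin{proof}
Choose non-commuting $u_1,u_2\in H$ and put $u_3:=u_1u_2$. No two of these elements commute. Hence their attracting ends in the Cayley tree of $F$ are distinct, and so are their repelling ends. After a conjugation we may assume that the three lines joining the attracting ends meet at the identity. Then for large $m$ the reduced words $u_j^m$ begin with distinct letters $s_j$.

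As the repelling ends are distinct, the cancellation in $w_j:=u_j^mu_{j+1}^{-m}$ is bounded independently of $m$. So for large $m$ this word begins with $s_j$ and ends with $s_{j+1}^{-1}$. It is cyclically reduced because $s_j\neq s_{j+1}$.
\end{proof}

The next lemma disposes of the diagonal subgroups of $G_i\times G_{i'}$. In positive characteristic these can fall into infinitely many conjugacy classes, because of twisting by Frobenius.

\begin{lemma}\label{L_diagonal}
Let $D$ be a Zariski closed subgroup of $G$ with $\pi_i(D)=G_i$ for all $i$. If $D$ contains a separated loxodromic element $w$, then $D=G$.
\end{lemma}

\begin{proof}
We may assume that $G=G_1\times\dots\times G_e$ and, replacing $w$ by a power, that $D$ is connected. The radical of $D$ has trivial image in each $G_i$, so $D$ is semisimple. Each $\pi_i$ restricts to an isogeny on exactly one almost simple factor of $D$ and is trivial on the others. If these $e$ factors are distinct, then $\dim D\geq\dim G$ and we are done.

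Suppose that $\pi_i$ and $\pi_{i'}$, $i\neq i'$, belong to the same factor. Let $S$ be a maximal torus of $D$ containing $w$, and let $\delta$ be a root of that factor with respect to $S$. An isogeny maps root subgroups onto root subgroups, and there are a root $\alpha$ of $(G_i,\pi_i(S))$ and a power $q$ of $p$ such that $\alpha(\pi_i(s))=\delta(s)^q$ for $s\in S$; see \cite[\S9.6]{Springer}. Moreover, $\pi_i$ maps the normalizer of $S$ onto that of $\pi_i(S)$. Hence for the orbit $O$ of $\alpha$ we have
$$
\ell_O(w)=q\max_{\delta'}\log|\delta'(w)|,
$$
where $\delta'$ runs through the Weyl orbit of $\delta$. The same holds for $\pi_{i'}$, with an orbit $O'$ and a power $q'$ of $p$. Thus $\ell_O(w)/\ell_{O'}(w)=q/q'$, contrary to \eqref{separated}.
\end{proof}

\begin{proposition}\label{P_main}
Let $a,b\in G$ be loxodromic, with $a^+,a^-,b^+,b^-$ in general position. If $G$ is not almost simple, assume further that $a$ is separated and that $b$ is conjugate to $a$. Choose neighbourhoods of the four flags. Then for all sufficiently large $N$, the group $F:=\langle a^{2N},b^{2N}\rangle$ is free of rank $2$ and strongly dense.

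Moreover, every non-cyclic subgroup of $F$ has a conjugate in $F$ containing loxodromic elements $w_1,w_2,w_3$ such that $w_1^+,w_2^+,w_3^+$ lie in the chosen neighbourhoods of three different flags among $a^{\pm},b^{\pm}$.
\end{proposition}

\begin{proof}
Put $\mathcal S:=\{a^{\pm1},b^{\pm1}\}$, and let $V_s$ be the neighbourhood of $s^+$. Since $W$ is open, we can shrink these neighbourhoods so that
\begin{equation}\label{box}
(V_{s_1}\times V_{s_2})\times(V_{s_2}\times V_{s_3})\times(V_{s_3}\times V_{s_1})\subset W
\end{equation}
for all distinct $s_1,s_2,s_3\in\mathcal S$.

The flag $s^-=(s^{-1})^+$ is opposite to $(s')^+$ whenever $s'\neq s^{-1}$. So for large $N$, Proposition \ref{P_flags} applies to every non-empty cyclically reduced word $w$ in $a^{2N},b^{2N}$. In particular $w\neq1$, and $F$ is free on these two elements.

If $G$ is not almost simple, then $\ell_O(s)=\ell_O(a)$ for all $s\in\mathcal S$. By \eqref{lengths}, the ratio $\ell_O(w)/\ell_{O'}(w)$ tends to $\ell_O(a)/\ell_{O'}(a)$ as $N\to\infty$, uniformly in $w$. Since $p^{\Z}$ is closed in $(0,\infty)$, all these words are separated for large $N$.

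Let $H$ be a non-cyclic subgroup of $F$. After conjugating $H$, we find $w_1,w_2,w_3\in H$ as in Lemma \ref{L_tripod}, with first letters $s_1^{2N},s_2^{2N},s_3^{2N}$, say. Then $(w_j^+,w_j^-)\in V_{s_j}\times V_{s_{j+1}}$, which gives the last assertion. By \eqref{box} and Proposition \ref{P_generic}, the Zariski closure of $H$ maps onto every $G_i$. By Lemma \ref{L_diagonal} it is equal to $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T_dense}]
Let $a\in\Gamma$ be separated and loxodromic. As $\Gamma$ is Zariski dense, it contains an element $g$ as in Lemma \ref{L_conjugate}. Apply Proposition \ref{P_main} to $a$ and $b:=gag^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T_fields}]
The group $G$ is defined over an infinite finitely generated subfield of $K$, and Zariski density of a set of rational points is not affected by extension of the ground field. So we may assume that $K$ is finitely generated. Then $K$ is a number field or a function field in one variable over some subfield. In both cases $K$ and its finite extensions have the usual sets of places, which satisfy the product formula.

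Let $T$ be a maximal torus of $G$ defined over $K$, and let $L=K(\theta)$ be a finite Galois extension which splits $T$. Choose a finite non-empty set $\Sigma$ of places of $K$, containing the archimedean ones, such that the elements $\theta-\sigma\theta$ ($1\neq\sigma\in\Gal(L/K)$) are units at all places of $L$ not above $\Sigma$. By weak approximation there is $c\in K$ such that $c-\theta$ has absolute value $>1$ at all places above $\Sigma$. By the product formula, $|c-\theta|<1$ at some other place of $L$. We embed $L$ into a field $k$ by means of this place. Then $y:=(c-\theta)^{-1}$ satisfies
$$
|y|>1,\qquad |\sigma y|=1\quad\text{for }\sigma\neq1 .
$$
For a cocharacter $\mu$ of $T$, the element $a:=\prod_{\sigma}\sigma(\mu(y))$ lies in $T(K)$, and
$$
|\alpha(a)|=\prod_{\sigma}|\sigma y|^{\langle\alpha,\sigma\mu\rangle}=|y|^{\langle\alpha,\mu\rangle}\quad\text{for }\alpha\in\Phi .
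$$

Take $\mu:=n_1\mu_1+\dots+n_e\mu_e$, where $\mu_i$ is the sum of the positive coroots of the $i$-th component of $\Phi$, and the $n_i$ are positive integers. Then $a$ is loxodromic. For an orbit $O$ in the $i$-th component we have $\ell_O(a)=n_ic_O\log|y|$, with a positive integer $c_O$ depending only on $O$. If the $n_i$ are distinct primes not dividing $p\prod_Oc_O$, then $a$ is separated.

Since $K$ is infinite, $G(K)$ is Zariski dense in $G$ \cite[Corollary 18.3]{Borel}. The result now follows from Theorem \ref{T_dense}.
\end{proof}

\section{Locating the flags}\label{S_flags}

This section contains the proofs of Proposition \ref{P_flags} and Theorem \ref{T_lattices}.

Let $\mathcal O$ be the valuation ring of $k$, and fix a Chevalley model of $(G,T,B^{\pm})$ over $\mathcal O$. For $0<\ve<1$, let $G_\ve$ be the normal subgroup of $G(\mathcal O)$ consisting of the elements congruent to $1$ modulo the ideal $\{x:|x|\leq\ve\}$. Define $T_\ve$ and $U^{\pm}_\ve$ likewise. The groups $G_\ve$ form a basis of neighbourhoods of $1$ in $G$. Since the big cell is an open subscheme and $\mathcal O$ is a local ring, we have
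\begin{equation}\label{iwahori}
G_\ve=U^-_\ve T_\ve U^+_\ve=T_\ve U^-_\ve U^+_\ve .
\end{equation}
For $t\in T^+$ and $\kappa:=\max_{\alpha>0}|\alpha(t)|^{-1}<1$, we have
\begin{equation}\label{contract}
tU^-_\ve t^{-1}\subset U^-_{\kappa\ve},\qquad t^{-1}U^+_\ve t\subset U^+_{\kappa\ve}.
\end{equation}
All characters of $T$ have absolute value $1$ on $T_\ve$. The following lemma is familiar from the representation theory of $p$-adic groups; compare Casselman \cite{Casselman}.

\begin{lemma}\label{L_cosets}
Let $t,t'\in T^+$.

(i) We have $tG_\ve t'\subset G_\ve tt'G_\ve$.

(ii) Every element of $G_\ve tG_\ve$ is conjugate under $G_\ve$ to an element of $tT_\ve$.
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{iwahori} and \eqref{contract}.

For (ii), it suffices to treat the elements of $tG_\ve$. Let $\kappa$ be as above, let $\delta\leq\ve$ and $t_0\in tT_\ve$, and take $x\in t_0G_\delta$. Write $x=t_1u^-u^+$ with $t_1\in t_0T_\delta$ and $u^{\pm}\in U^{\pm}_\delta$. Put $u_1:=t_1u^-t_1^{-1}\in G_{\kappa\delta}$. Then $x=u_1t_1u^+$ is conjugate under $G_\delta$ to $t_1u^+u_1=t_1gu^+$, where $g\in G_{\kappa\delta}$ by normality. This in turn is conjugate under $G_\delta$ to
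$$
u^+t_1g=t_1(t_1^{-1}u^+t_1)g\in t_1G_{\kappa\delta}.
$$
We apply this step with $\delta=\ve,\kappa\ve,\kappa^2\ve,\dots$. As $k$ is complete, both the product of the conjugating elements and the sequence of elements of $tT_\ve$ converge. This proves (ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{P_flags}]
For $s\in\mathcal S$ fix an expression $s=g_st_sg_s^{-1}$ with $t_s\in T^+$, and abbreviate $g_{s_i},t_{s_i}$ to $g_i,t_i$. Indices are taken modulo $m$. Since $s_i^-$ is opposite to $s_{i+1}^+$, we can write
$$
g_i^{-1}g_{i+1}=u_i^-c_iu_i^+\quad\text{with }u_i^{\pm}\in U^{\pm},\ c_i\in T.
$$
These elements range over a finite set which depends only on $\mathcal S$. So does
$$
h:=g_mu_m^-=g_1(c_mu_m^+)^{-1},
$$
which satisfies $h\cdot B^+=s_1^+$ and $h\cdot B^-=s_m^-$. We have
$$
h^{-1}wh=\prod_{i=1}^m c_{i-1}u_{i-1}^+t_i^{2N}u_i^-
=\prod_{i=1}^m(c_{i-1}t_i^N)\,(t_i^{-N}u_{i-1}^+t_i^N)\,(t_i^Nu_i^-t_i^{-N})\,t_i^N .
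$$
Fix $\ve$. If $N$ is large in terms of $\mathcal S$ and $\ve$, then in each term of the last product the two outer factors lie in $T^+$ and the two inner factors lie in $G_\ve$. By Lemma \ref{L_cosets} we obtain
$$
w=(hg)\,t\,(hg)^{-1}\quad\text{with }g\in G_\ve,\quad t\in T_\ve\prod_{i=1}^mc_it_i^{2N}\subset T^+ .
$$
Hence $w$ is loxodromic with $w^{\pm}=hg\cdot B^{\pm}$. For small $\ve$ these flags lie in the chosen neighbourhoods. Evaluating the dominant root of $O$ at $t$, we get \eqref{lengths}.
\end{proof}

\begin{lemma}\label{L_lattice}
Let $G$ be semisimple over a non-archimedean local field $k_0$, let $\Gamma$ be a lattice in $G(k_0)$, and let $t\in G(k_0)$ be loxodromic. Then $\Gamma$ contains loxodromic elements $a$ with $(a^+,a^-)$ arbitrarily close to $(t^+,t^-)$.
\end{lemma}

\begin{proof}
We use the usual recurrence argument. We may take $B^{\pm}=t^{\pm}$, so that $t\in T^+$. The group $V:=G_\ve\cap G(k_0)$ is open in $G(k_0)$. The images of the sets $t^mV$ ($m\geq0$) in $G(k_0)/\Gamma$ have the same positive measure, so two of them meet. Hence $\Gamma$ meets $Vt^mV$ for some $m\geq1$. Now apply Lemma \ref{L_cosets}, (ii), and let $\ve$ tend to $0$.
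\end{proof}

\begin{proof}[Proof of Theorem \ref{T_lattices}]
Choose $T$ and $B^+$ defined over $k_0$. The sum of the positive coroots is then defined over $k_0$, and its value $t$ at the inverse of a uniformizer is loxodromic. As $G(k_0)$ is Zariski dense, Lemma \ref{L_conjugate} gives $g\in G(k_0)$ such that the flags of $t$ and $gtg^{-1}$ are in general position. This is an open condition. So by Lemma \ref{L_lattice}, the lattice contains loxodromic elements $a,b$ whose flags are in general position. Proposition \ref{P_main} finishes the proof.
\end{proof}

\section{Excluding the maximal subgroups}\label{S_maximal}

We turn to Proposition \ref{P_generic}. The variety $X$ is the product of the flag varieties of the $G_i$, and we can take for $W$ the product of the sets obtained for the factors. So we assume in this section that $G$ is simple and adjoint. We denote by $r$ its rank and by $d$ the number of positive roots. Thus $\dim X=d$ and $\dim G=2d+r$.

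\begin{lemma}\label{L_LS}
There is a finite set $\mathcal M$ of proper Zariski closed subgroups $M$ of $G$, each with non-trivial reductive identity component $M^0$, such that every proper Zariski closed subgroup of positive dimension lies in a proper parabolic subgroup or in a conjugate of some $M\in\mathcal M$.
\end{lemma}

\begin{proof}
Given such a subgroup, choose a proper Zariski closed overgroup of largest dimension. The normalizer of its identity component is a maximal Zariski closed subgroup of $G$. By Borel and Tits \cite{BT}, it is parabolic or has reductive identity component. By Liebeck and Seitz \cite[Corollary 3]{LS}, a simple algebraic group over an algebraically closed field has only finitely many conjugacy classes of maximal Zariski closed subgroups of positive dimension.
\end{proof}

We shall also use that for $t\in T^+$,
\begin{equation}\label{horo}
U^+=\{g\in G:\ t^{-m}gt^m\to1\ \text{as }m\to\infty\}.
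\end{equation}
Indeed, the big cell $U^-TU^+$ is open and stable under conjugation by $t$. So an element of the right-hand side lies in it, and we can examine its three components separately.

\subsection{Parabolic subgroups}
Let $Z\subset(X^{(2)})^3$ be the set of triples of pairs $(x_j,y_j)$ such that the three tori $x_j\cap y_j$ lie in a common proper parabolic subgroup.

\begin{lemma}\label{L_parabolic}
The set $Z$ is Zariski closed, and there are pairwise opposite flags $x_1,x_2,x_3$ with $\big((x_1,x_2),(x_2,x_3),(x_3,x_1)\big)\notin Z$.
\end{lemma}

\begin{proof}
For a parabolic subgroup $P$, the condition that the torus $x\cap y$ fix a point of $G/P$ is Zariski closed in $X^{(2)}\times G/P$. The varieties $G/P$ are complete, and only finitely many of them have to be considered. Hence $Z$ is Zariski closed.

Take $x_1=B^+$ and $x_2=B^-$. A flag $x_3$ opposite to both can be written as
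$$
x_3=u\cdot B^-=u'\cdot B^+\quad\text{with }u\in U^+,\ u'\in U^-,
$$
and both $x_3\mapsto u$ and $x_3\mapsto u'$ are birational maps. Only finitely many parabolic subgroups contain $T$. So we can choose $x_3$ such that any of them which contains $u$ contains $U^+$, and any of them which contains $u'$ contains $U^-$.

The three tori in question are $T$, $u'Tu'^{-1}$ and $uTu^{-1}$. Let $Q$ be a parabolic subgroup containing them, and let $t\in T^+$. Then $Q$ contains
$$
u=\lim_{m\to\infty}(ut^{-m}u^{-1})t^m\quad\text{and}\quad u'=\lim_{m\to\infty}(u't^mu'^{-1})t^{-m}.
$$
Therefore $Q$ contains $U^+$ and $U^-$, and $Q=G$.
\end{proof}

\subsection{Reductive subgroups}
Let $M\in\mathcal M$, and assume that $M$ contains a loxodromic element. A power of this element lies in a maximal torus $S$ of $M^0$. Hence the centralizer $T_S$ of $S$ in $G$ is a maximal torus of $G$, and it is the only one containing $S$. Denote by $r'\geq1$ the rank of $M^0$ and by $d'$ the number of its positive roots.

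\begin{lemma}\label{L_count}
We have $d-d'>r-r'$.
\end{lemma}

\begin{proof}
The torus $S$ acts on the tangent space $\operatorname{Lie}G/\operatorname{Lie}M$ of $G/M^0$ at the base point. The weight $0$ has multiplicity $r-r'$, and the other weights form $d-d'$ pairs $\pm\chi$.

Suppose that a subtorus of $S$ acts trivially on this tangent space. The fixed locus of a torus in a smooth variety is smooth, with tangent space the space of fixed vectors. So the subtorus acts trivially on $G/M^0$, and since $G$ is simple, it is trivial. Hence the weights span a group of rank $r'$, and
$$
r'\leq d-d'.
$$

Now suppose that $d-d'\leq r-r'$. Then $r\geq2r'$. From the list of root systems one sees that a simple group of rank $l$ has dimension between $l^2+2l$ and $4l^2$. The upper bound extends to all reductive groups of rank $l$. We obtain
$$
4r'^2\geq\dim M=\dim G-2(d-d')-(r-r')\geq r^2-r+3r'\geq4r'^2+r',
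$$
which is impossible.
\end{proof}

Let $Y_M$ be the set of flags of $G$ which contain a Borel subgroup of $M^0$.

\begin{lemma}\label{L_reductive}
(i) If $w\in M$ is loxodromic, then $w^+\in Y_M$.

(ii) The set $G\cdot Y_M^3$ is not Zariski dense in $X^3$.
\end{lemma}

\begin{proof}
(i) After taking a power and conjugating in $M^0$, we may assume that $w\in S$. Every root $\delta$ of $(M^0,S)$ is the restriction of a root of $(G,T_S)$, so $|\delta(w)|\neq1$. The roots with $|\delta(w)|>1$ form a positive system. By \eqref{horo}, their root subgroups lie in $w^+$. Together with $S$ they generate a Borel subgroup of $M^0$.

(ii) A flag which contains $S$ contains $T_S$. Hence only finitely many flags contain a given Borel subgroup of $M^0$. So $Y_M$ is a finite union of $M^0$-orbits of dimension at most $d'$. Since $Y_M^3$ is stable under $M^0$, Lemma \ref{L_count} gives
$$
\dim G\cdot Y_M^3\leq\dim G-\dim M+3d'=2d+d'+r-r'<3d=\dim X^3 .\qedhere
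$$
\end{proof}

\subsection{Conclusion of the proof of Proposition \ref{P_generic}}
Let $Y$ be the Zariski closure in $X^3$ of the union of the sets $G\cdot Y_M^3$, taken over those $M\in\mathcal M$ which contain a loxodromic element. By Lemma \ref{L_reductive}, (ii), we have $Y\neq X^3$. Define
$$
W:=\big\{\big((x_j,y_j)\big)_{j=1,2,3}\in(X^{(2)})^3\setminus Z:\ (x_1,x_2,x_3)\notin Y\big\}.
$$
This set is $G$-invariant and Zariski open. By Lemma \ref{L_parabolic}, the corresponding set $\Omega$ is the intersection of two non-empty Zariski open subsets of $X^3$. This proves (ii).

Let $w_1,w_2,w_3$ be as in (i). They generate an infinite group. If a proper parabolic subgroup contained them, then each $w_j$ would lie in one of its maximal tori, and this torus would be $w_j^+\cap w_j^-$. That is excluded by the definition of $Z$. If a conjugate of some $M\in\mathcal M$ contained them, then $(w_1^+,w_2^+,w_3^+)\in Y$ by Lemma \ref{L_reductive}, (i), and this is excluded as well. Now (i) follows from Lemma \ref{L_LS}. \qed

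\section{Excluding the subfields}\label{S_subfields}

It remains to prove Theorem \ref{T_adelic}. Let $K$ and $G$ be as in that theorem. Let $v$ be a place at which $G$ splits, with completion $k_0=\F_q((\varpi))$, and let $\Gamma$ be a $v$-arithmetic subgroup. Then $\Gamma$ is bounded at every place other than $v$, and it is a lattice in $G(k_0)$ by the theorem of Behr and Harder; see \cite[\S I.3.2]{Margulis}.

Let $E$ be a subfield of $K$ with $[K:E]<\infty$. We say that a subgroup $H$ of $G(K)$ \emph{descends to $E$} if the adjoint group of $G$ has a model $G'$ over $E$ such that the image of $H$ lies in $G'(E)$.

\begin{proposition}\label{P_Pink}
Let $H$ be a finitely generated Zariski dense subgroup of $\Gamma$ which does not descend to any proper subfield $E$ of $K$ with $[K:E]<\infty$. Then the closure of $H$ in $G(\A^v)$ is open.
\end{proposition}

\begin{proof}
This is a special case of Pink \cite[Theorem 0.2]{Pink}. By our assumption on the Dynkin diagram, an isogeny with non-zero derivative from an adjoint group to the adjoint group of $G$ is an isomorphism. So our hypothesis is Pink's minimality condition.
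\end{proof}

\subsection{An invariant of three flags}
Let $G_0$ be the split adjoint group over $\F_p$ of the same type as $G$, and let $X_0$ be its flag variety. By an \emph{invariant} we mean a rational function $f$ on $X_0^3$, defined over $\F_p$, which is symmetric and invariant under $\Aut(G_0)$. We identify $X$ with $X_0$ over $k_0$. The resulting function on $X^3$ does not depend on the isomorphism of the adjoint group of $G$ with $G_0$ used for this.

Let $\mathcal P$ be the interior of the set of elements of $k_0$ which lie in no proper closed subfield of $k_0$. If $\zeta$ generates $\F_q$ over $\F_p$ and $c\in\F_q^*$, then
\begin{equation}\label{primitive}
\zeta+c\varpi+\varpi^2\F_q[[\varpi]]\subset\mathcal P .
\end{equation}
Indeed, a closed subfield containing an element $y$ of the left-hand side contains $\zeta=\lim_m y^{q^m}$ and the uniformizer $y-\zeta$. If $q=p$, then $\mathcal P$ also contains the inverse of every uniformizer.

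\begin{lemma}\label{L_four}
Suppose that $q$ is sufficiently large in terms of $G_0$, or that we are in case (ii) of Theorem \ref{T_adelic}. Then there are an invariant $f$ and four flags in $X(k_0)$ such that at any three of them $f$ is defined and takes a value in $\mathcal P$.
\end{lemma}

\begin{proof}
As the rank $r$ is at least $2$, the number $d$ of positive roots exceeds $r$. So $\dim X_0^3=3d>\dim G_0$, and by Rosenlicht's theorem there is a non-constant symmetric $\Aut(G_0)$-invariant rational function over $\overline{\F}_p$. One of the elementary symmetric functions of its Galois conjugates is a non-constant invariant. Extracting $p$-th roots as long as possible, we obtain an invariant $f$ with non-zero differential.

The four triples of factors of $X_0^4$ give rational functions $f_1,\dots,f_4$ with non-zero differentials. We restrict them to a product of four open cells, which is an affine space of dimension $4d$. There are $O(q^{4d-1})$ points over $\F_q$ at which some $f_j$ is undefined or has vanishing differential. Each $f_j$ takes any given value at $O(q^{4d-1})$ points, and at most $2\sqrt q$ elements of $\F_q$ lie in a proper subfield. The implied constants depend only on $f$.

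Hence for large $q$ there is $x\in\F_q^{4d}$ such that every $f_j(x)$ is defined and generates $\F_q$, and every differential $df_j$ is non-zero at $x$. For large $q$ there is also $\xi\in\F_q^{4d}$ outside the kernels of these four differentials. By \eqref{primitive}, the point $x+\varpi\xi$ has the required property.

In case (ii) we have $k_0=\F_p((1/z))$, and we use the triple ratio; see Fock and Goncharov \cite{FG}. A flag $x_i$ of $\SL_n$ determines a line $\langle v_i\rangle$ and a hyperplane $\ker\varphi_i$ containing it. Put
$$
\rho_{ijl}:=\frac{\varphi_i(v_j)\varphi_j(v_l)\varphi_l(v_i)}{\varphi_j(v_i)\varphi_l(v_j)\varphi_i(v_l)} .
$$
This ratio is preserved by inner automorphisms, and it is inverted by duality and by odd permutations. So $f:=\rho_{123}+\rho_{123}^{-1}$ is an invariant. Take
\begin{align*}
v_1&=(1,0,0),& v_2&=(0,1,0),& v_3&=(0,0,1),& v_4&=(1,1,1),\\
\varphi_1&=(0,1,z),& \varphi_2&=(z,0,1),& \varphi_3&=(z,1,0),& \varphi_4&=(z,-z-1,1),
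\end{align*}
append $n-3$ zeros to each vector, and complete these data to flags over $k_0$. Then
$$
\rho_{123}=\frac1z,\qquad\rho_{124}=-\frac1{z+1},\qquad\rho_{134}=z,\qquad\rho_{234}=-(z+1).
$$
So each of the four values of $f$ is the inverse of a uniformizer.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{T_adelic}}
The quadruples of flags with the property in Lemma \ref{L_four} form a non-empty open subset of $X(k_0)^4$. Such a set is Zariski dense, so it contains a quadruple in general position. Two opposite flags over $k_0$ meet in a split torus, and hence they are the flags of a loxodromic element of $G(k_0)$. By Lemma \ref{L_lattice}, there are loxodromic $a,b\in\Gamma$ whose four flags are in general position and as close as we wish to this quadruple.

We apply Proposition \ref{P_main} with sufficiently small neighbourhoods, and obtain a strongly dense free subgroup $F$ of $\Gamma$. Let $H$ be a non-cyclic subgroup of $F$. To prove that its closure is open, we may assume that it is finitely generated, and we may conjugate it in $F$. So we may assume that $H$ contains loxodromic elements $w_1,w_2,w_3$ such that
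$$
y:=f(w_1^+,w_2^+,w_3^+)
$$
is defined and lies in a disc of $k$ whose intersection with $k_0$ is contained in $\mathcal P$.

Suppose that $H$ descends to $E$, with model $G'$. Let $k'$ be the closure of $E$ in $k_0$, and let $k'_s$ be the separable closure of $k'$ in $k$. We first show that $y\in k'$. The connected centralizer of the image of $w_j$ in $G'$ is a maximal torus defined over $k'$ \cite[Proposition 9.1]{Borel}, and it splits over $k'_s$. Since $k'$ is complete, $\Gal(k'_s/k')$ preserves the absolute value. Hence it permutes the roots $\alpha$ with $|\alpha(w_j)|>1$, and it fixes $w_j^+$.

We can compute $y$ by means of an isomorphism $\psi:G'\to G_0$ over $k'_s$, so $y\in k'_s$. Applying an element of $\Gal(k'_s/k')$ merely replaces $\psi$ by another isomorphism, and this does not change the value of $f$. Therefore $y\in k'$. It follows that $y\in\mathcal P$, and so $k'=k_0$.

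The characteristic polynomial of $w_1$ in the adjoint representation of $G'$ has its coefficients in $E$. As $w_1$ is loxodromic, one of them has a pole at $v$. It then has a pole at every place of $K$ with the same restriction to $E$ as $v$. But $\Gamma$ is bounded outside $v$. So $v$ is the only such place, and
$$
[K:E]=[k_0:k']=1 .
$$
By Proposition \ref{P_Pink}, the closure of $H$ in $G(\A^v)$ is open. This proves (ii). It also proves (i), since only finitely many places of $K$ have a residue field of size below a given bound. \qed

\end{document}
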